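# Certified Hybrid Quantum-Classical Neural Architecture Search at Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardware-aware search for hybrid quantum-classical neural networks (HQNNs) estimates the Pareto front of accuracy against resource use. Existing methods rely on genetic algorithms and do not guarantee that the reported front is close to the true one. We give a search that, with probability $1-\delta$, recovers the front to accuracy $\varepsilon$ under all hardware budgets simultaneously, and we prove that its worst-case expected cost is optimal up to an absolute constant. The optimal cost is $\Theta(C\varepsilon^{-2}(\log(1/\delta)+H))$, where $C$ is the cost of evaluating each candidate once and $H$ is an explicit entropy of the search space. With FLOPs as the only hardware metric, this holds for every $\delta\le1/10$. With any number of metrics, it holds when also $\delta\le 1/\log N$, for $N$ candidates. Comparable tight bounds were previously known for a single hard budget and equal evaluation costs.

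**Keywords:** Hybrid quantum-classical neural networks, neural architecture search, hardware-aware optimization, Pareto front identification, sample complexity

## 1 Introduction

An HQNN places a parameterized quantum circuit between classical layers. Its accuracy and its resource use both depend on discrete choices such as width, depth, encoding and entanglement. Neural architecture search (NAS) automates these choices. Marchisio et al. [1], building on FAQNAS [2], apply the genetic algorithm NSGA-II to a space of 23,328 HQNNs and report fronts of accuracy against floating-point operations (FLOPs). They name the joint treatment of further hardware constraints as the next step.

Such a front is non-dominated only among the candidates that were tried, and only for the noisy accuracies that were observed. A better architecture may have been missed, and a reported one may have been lucky. It is therefore natural to ask how much computation is needed to obtain a front that is provably correct.

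In this paper, we answer this question for arbitrary evaluation costs and any number of hardware metrics. We first describe the evaluation model and earlier guarantees. We then define the entropy that governs the cost of a search space. Finally, we present the search and prove matching upper and lower bounds. The results are theoretical, and no experiments are reported.

## 2 Background

### 2.1 Search for Hybrid Quantum-Classical Neural Networks

FAQNAS stops when its front has not changed for two generations [1,2]. QNAS adds runtime and circuit-cutting overhead to the objectives [3]. Hyb-HANAS uses NSGA-II with calibrated quantum time, classical time and parameter count [4]. These methods are validated empirically. They share a feature that we exploit: *resource use can be computed or profiled in advance, whereas accuracy must be estimated from noisy evaluations.*

### 2.2 Pareto Identification Techniques

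The closest guarantees come from multi-armed bandits with $N$ arms.

- Finding one $\varepsilon$-best arm takes $\Theta(N\varepsilon^{-2}\log(1/\delta))$ samples [5,6].
- Auer et al. [7] identify Pareto fronts. In the worst case they pay a union bound, giving $O(N\varepsilon^{-2}\log(N/\delta))$ samples for a fixed number of objectives.
- Cheu, Sundaram and Ullman [8] consider totally ordered arms of equal cost and prove the tight bound $\Theta(N\varepsilon^{-2}\log(\min\{N,1/\varepsilon\}/\delta))$. This is the closest result to ours.
- Barman et al. [9] extend [8] to intervals on a line and to vector rewards. Their reward coordinates are matched only up to $\varepsilon$, so encoding further hardware metrics as rewards does not enforce those budgets exactly.
- Unequal costs have been studied for exact best-arm identification [10] and, recently, for exact Pareto identification under a fixed budget [11]. These bounds depend on positive gaps between arms.

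We use two ideas from this literature. Testing a candidate against a stored value with doubling batches comes from streaming bandits [12,13]. Dividing the failure probability in proportion to cost, which produces an entropy term, appears in [14].

### 2.3 Evaluation Metrics

Let $\mathcal A$ be a set of $N$ architectures. Each $a\in\mathcal A$ has a known *hardware vector* $h(a)\in\mathbb R^m$. Its entries may be FLOPs, transpiled depth, SWAP count or latency.

An *evaluation* of $a$ costs $c_a>0$ and returns an independent sample from an unknown distribution on $[0,1]$ with mean $\mu_a$. It may be a training run with a fresh seed. It may also be the classification of a fresh example by a trained model, on a simulator or on a device with stationary noise. We assume that $c_a$ is determined by $h(a)$, as it is when the cost is proportional to FLOPs or to total time. We write $C=\sum_a c_a$. Logarithms are natural, and $\log_+u=\max\{0,\log u\}$.

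## 3 Certified Quantum Neural Architecture Search

### 3.1 Problem Formulation

Write $a\preceq b$ if $h(a)\le h(b)$ in every coordinate. An *$\varepsilon$-front* is a list of pairs $(r,v)$, with $r\in\mathcal A$ and $v\in\mathbb R$, such that:

- **(F1)** every listed pair satisfies $|v-\mu_r|\le\varepsilon$;
- **(F2)** for every $a\in\mathcal A$, some listed pair satisfies $r\preceq a$ and $v\ge\mu_a-\varepsilon$.

Given any feasible budget vector, take the listed pair with the largest $v$ among those within the budget. Its value is within $\varepsilon$ of the best feasible accuracy in all of $\mathcal A$, and its true accuracy is within $2\varepsilon$.

A search is *$(\varepsilon,\delta)$-correct* if, for all evaluation distributions, it returns an $\varepsilon$-front with probability at least $1-\delta$. Let $\mathrm{Cost}^*(\varepsilon,\delta)$ be the infimum, over such searches, of the worst-case expected total cost.

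### 3.2 Entropy of the Search Space

A *cell* is a maximal set of architectures with the same hardware vector. The set $X$ of cells is partially ordered by $\preceq$, and we put $M=|X|\le N$. For a cell $x$, let
$$w_x=\frac1C\sum_{a\in x}c_a,\qquad \mu_x=\max_{a\in x}\mu_a .$$
For $Y\subseteq X$, write $w(Y)=\sum_{x\in Y}w_x$.

A *$K$-level map* is a nondecreasing function $\lambda:X\to\{0,\dots,K-1\}$. It describes a possible shape of the front. Let
$$U_\lambda(x)=\{y\succeq x:\lambda(y)=\lambda(x)\}.$$
These are the budgets at the level of $x$ that would benefit if $x$ turned out to be better than that level. Define
$$H_K=\max_{\lambda}\sum_{x}w_x\log\frac1{w(U_\lambda(x))},\qquad J_K=\sum_x w_x\log\min\Big\{K,\frac1{w_x}\Big\},$$
where the maximum is over $K$-level maps. We call $H_K$ the *front entropy*. It is nondecreasing in $K$. Since $x\in U_\lambda(x)$, it is at most $\sum_x w_x\log(1/w_x)\le\log M$.

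**Theorem 1.** *Let $0<\varepsilon\le1/12$, $0<\delta\le1/10$ and $K=\lceil1/\varepsilon\rceil$.*

*(a) If the cells are totally ordered, as when FLOPs are the only metric, then*
$$\mathrm{Cost}^*(\varepsilon,\delta)=\Theta\Big(\frac{C}{\varepsilon^2}\Big(\log\frac1\delta+J_K\Big)\Big).$$

*(b) For any number of metrics, if $\delta\log M\le1$, then*
$$\mathrm{Cost}^*(\varepsilon,\delta)=\Theta\Big(\frac{C}{\varepsilon^2}\Big(\log\frac1\delta+H_K\Big)\Big).$$
*If $\delta\log M>1$, both bounds hold up to an additive $O(C\varepsilon^{-2}\log\log M)$.*

*All implied constants are absolute. In particular, they do not depend on $m$.*

We need two elementary properties of the front entropy.

**Lemma 1.** *(i) If $K\ge2$, then $H_{K'}\le\lceil K'/(K-1)\rceil H_K$ for every $K'$. (ii) If $Y\subseteq X$ contains no chain of more than $K$ cells, then $\sum_{x\in Y}w_x\log(1/w_x)\le H_{K+1}$.*

*Proof.* (i) Clip a $K'$-level map $\lambda$ to the range $[u,u+K-1]$ and subtract $u$. The result is a $K$-level map with the same set $U_\lambda(x)$ whenever $u\le\lambda(x)\le u+K-2$. All terms in the definition of $H_K$ are nonnegative, and $\lceil K'/(K-1)\rceil$ such ranges cover all levels.

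(ii) Let $\lambda(y)$ be the largest size of a chain in $Y$ lying strictly below $y$. This is a $(K+1)$-level map, and $U_\lambda(x)=\{x\}$ for $x\in Y$. ∎

### 3.3 Search Strategy for a Single Cell

Put $\eta=\varepsilon/8$. We use *median elimination* [5] (see also [8, Theorem 6]). Given $n$ arms with rewards in $[0,1]$, it takes $O(n\eta^{-2}\log(1/\beta))$ samples. With probability at least $1-\beta$, it returns an arm whose mean is within $\eta$ of the best.

The following routine tests a cell $x$ against a threshold $T$, for $\beta,\gamma\le1/10$.

> **Probe$(x,T,\beta,\gamma)$**
>
> 1. Run median elimination in $x$ with failure probability $\beta/2$, obtaining $r$.
> 2. Let $n_k=2^k\lceil\eta^{-2}\log(4/\beta)\rceil$. Let $k^*\ge0$ be the least index with $n_{k^*}\ge\eta^{-2}\log(2/\gamma)$.
> 3. For $k=0,\dots,k^*$, compute the mean $m_k$ of $n_k$ fresh evaluations of $r$. If $m_k<T+\eta(1+2^{-k/4})$, stop and *reject*.
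> 4. *Accept* and return $(r,v)$ with $v=m_{k^*}$.

Acceptance implies $v>T+\eta$, and a probe with $T=-1$ always accepts. The *charge* of a probe is
$$w_x\big(\log(1/\beta)+\mathbf 1[\text{accept}]\log(1/\gamma)\big).$$

**Lemma 2.** *Conditionally on everything before the probe:*

- **(P1)** *The probability that it accepts with $|v-\mu_r|>\eta$ is at most $\gamma$.*
- **(P2)** *With probability at least $1-\beta$, either it rejects and $\mu_x<T+4\eta$, or it accepts and $v\ge\mu_x-2\eta$.*
- **(P3)** *Its expected cost is at most $O(C\eta^{-2})$ times its expected charge.*

*Proof.* (P1) is Hoeffding's inequality for the last batch.

For (P2), the same inequality gives $\Pr[m_k<\mu_r-\eta]\le(\beta/4)^{2^{k+1}}$, and these bounds sum to less than $\beta/2$. Hence, with probability at least $1-\beta$, we have $\mu_r\ge\mu_x-\eta$ and every $m_k\ge\mu_x-2\eta$. A rejection requires some $m_k<T+2\eta$, so (P2) follows.

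For (P3), all architectures in $x$ have the same cost, so step 1 costs $O(Cw_x\eta^{-2}\log(1/\beta))$. Stopping at stage $k$ uses fewer than $2n_k$ further evaluations, each costing at most $Cw_x$. For an accepting probe, $n_{k^*}\le\max\{n_0,2\eta^{-2}\log(2/\gamma)\}$, which the charge covers.

A rejection at stage $k\ge1$ means that stage $k-1$ was passed, so
$$m_{k-1}-m_k>\eta2^{-k/4}(2^{1/4}-1)>\eta2^{-k/4}/6.$$
Then $m_{k-1}-\mu_r$ or $\mu_r-m_k$ exceeds $\eta2^{-k/4}/12$. Both batches have at least $2^{k-1}\eta^{-2}$ samples, so this has probability at most $2\exp(-2^{k/2}/144)$. Rejections therefore contribute at most
$$2n_0+\sum_{k\ge1}2^{k+2}n_0\exp(-2^{k/2}/144)=O(n_0)$$
expected evaluations. ∎

The falling threshold in step 3 is what makes rejections cheap for every value of $\mu_r$. High confidence is paid for only on acceptance.

## 4 Toward Optimal Hardware-Aware Quantum NAS: A Search-Cost Perspective

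### 4.1 Proposed Approach and Methodology

Let $K_1=\lfloor1/\eta\rfloor+1$. The search first sketches the front, then finds the cells where the sketch is too low, and finally re-evaluates those cells.

> **Phase 1 (sweep).** Visit the cells in an order extending $\prec$. At $x$, let $T(x)=\max_{y\prec x}g(y)$, or $T(x)=-1$ if $x$ is minimal. Call Probe$(x,T(x),\beta_x,\delta w_x/4)$. If it accepts, list $(r,v)$ and set $g(x)=\eta\lfloor v/\eta\rfloor$. Otherwise set $g(x)=T(x)$.
>
> For Theorem 1(a), use $\beta_x=\frac\delta4\max\{w_x,1/K_1\}$ and stop after this phase. For Theorem 1(b), use $\beta_x=\delta$ and continue.
>
> **Phase 2 (audit).** Let $\lambda=g/\eta$, $U=U_\lambda$ and $\tau_s=\delta^{2^s}$. Start with the *flagged* set $F_0=\emptyset$ and the *open* set $O_0=X$. In round $s=1,2,\dots$, call Probe$(x,g(x)+4\eta,\tau_s^2,2^{-s}\delta w_x)$ for each $x\in O_{s-1}$. Then set
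> $$F_s=F_{s-1}\cup\bigcup_{x\text{ accepted}}U(x),\qquad O_s=\{x\in O_{s-1}\setminus F_s:\ w(U(x)\setminus F_s)<\tau_s\}.$$
> Stop when $O_s$ is empty, and let $F$ be the final flagged set. This phase lists nothing.
>
> **Phase 3 (repair).** For each $x\in F$, call Probe$(x,-1,\delta w_x/4,\delta w_x/4)$ and list the result.

The audit terminates, because $x$ is no longer open once $\tau_s\le w_x$. Its closing rule replaces the union bound. If the sweep missed a good cell $x$, then the sketch is wrong on all of $U(x)$, and a heavy set of wrong budgets is unlikely to stay unflagged.

### 4.2 Results: Upper Bounds

The sweep has four properties.

- **(S1)** The map $g/\eta$ is a $K_1$-level map. If $x$ is accepted, then $g(x)\ge g(y)+\eta$ for all $y\prec x$. Thus a chain contains at most $K_1$ accepted cells.
- **(S2)** For each $x$, some listed pair has $r\preceq x$ and $v\ge g(x)$. This follows by induction along the sweep.
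- **(S3)** For each $x$, we have $g(x)>\mu_x-4\eta$ with probability at least $1-\beta_x$, by (P2).
- **(S4)** All pairs listed in the sweep satisfy (F1) with probability at least $1-\delta/4$, by (P1).

By (P3), it suffices to bound the expected total charge.

**Proof of the upper bound in Theorem 1(a).** For $0\le i<K_1$, let $x_i$ be the lowest cell with $\mu_{x_i}\ge i\eta$, if there is one. There are at most $K_1$ such cells, so their values $\beta_x$ sum to at most $\delta/2$. Suppose (S3) holds for all of them. For any cell $y$ and $i=\lfloor\mu_y/\eta\rfloor$, we have $x_i\preceq y$, and hence
$$g(y)\ge g(x_i)>i\eta-4\eta>\mu_y-5\eta.$$
Now (S2) gives (F2). Together with (S4), the failure probability is at most $3\delta/4$.

The terms $w_x\log(1/\beta_x)$ sum to $\log(4/\delta)+J_{K_1}$. At most $K_1$ cells are accepted, and $w\log_+\frac1{K_1w}\le\frac1{eK_1}$ for all $w>0$. The acceptance terms therefore sum to at most $\log(4/\delta)+J_{K_1}+1/e$. Finally, $J_{K_1}\le J_K+\log(K_1/K)=J_K+O(1)$. ∎

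**Proof of the upper bound in Theorem 1(b).** Note that $y\in U(x)$ implies $U(y)\subseteq U(x)$. Therefore $x\in F_s$ implies $U(x)\subseteq F_s$.

*Correctness.* Condition on the sweep. Call $x$ *missed* if $\mu_x\ge g(x)+8\eta$, and let $W$ be the union of $U(x)$ over all missed $x$. Suppose that every missed cell lies in $O_{s-1}\cup F_{s-1}$, as is true for $s=1$.

Take $y\in W\setminus F_{s-1}$ and a missed $x$ with $y\in U(x)$. Then $x\notin F_{s-1}$, so $x$ is probed in round $s$. By (P2), that probe accepts and flags $y$ with probability at least $1-\tau_s^2$. Thus the conditional expectation of $w(W\setminus F_s)$ is at most $\tau_s^2$. By Markov's inequality, $w(W\setminus F_s)<\tau_s$ with probability at least $1-\tau_s$. In that event every missed $x\notin F_s$ stays open, since $U(x)\subseteq W$.

By induction, all missed cells end in $F$, except with probability at most $\sum_s\tau_s\le\delta/4$. For $x\notin F$ we then have $g(x)>\mu_x-\varepsilon$, and (S2) gives (F2). Except with probability $\delta/2$, the repair probes satisfy (F1) and give (F2) for every $x\in F$. Including (S4), the total failure probability is at most $\delta$.

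*Flags are rare.* Fix a cell $y$, and let $V(y)=\max_{x\preceq y}\mu_x$. Applying (S3) to a maximizing cell gives $g(y)>V(y)-4\eta$ with probability at least $1-\delta$. By (P1), with probability at least $1-\delta$, every accepting audit probe has $|v-\mu_r|\le\eta$.

If both events hold, then $y$ is not flagged. Indeed, an acceptance at $x$ with $y\in U(x)$ would give
$$V(y)\ge\mu_r\ge v-\eta>g(x)+4\eta=g(y)+4\eta.$$
Hence
$$\Pr[y\in F]\le2\delta.\tag{1}$$

*Charge.* By (S1) and Lemma 1(ii), the sweep has charge $O(\log(1/\delta)+H_{K_1+1})$.

Let $s$ be the last round in which the audit probes $x$. Then
$$\sum_{j\le s}\log(1/\tau_j^2)\le2^{s+2}\log(1/\delta).$$
If $s=1$, the right side is $8\log(1/\delta)$. If $s\ge2$, then $x\in O_{s-1}$, so $w(U(x)\setminus F_{s-1})<\delta^{2^{s-1}}$. In that case the right side is less than $8\log(1/w(U(x)\setminus F_{s-1}))$. The set $U(x)\setminus F_{s-1}$ contains both $x$ and $U(x)\setminus F$.

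A cell is accepted at most once in the audit, and it then lies in $F$. Its acceptance term is $w_x(\log\frac1{\delta w_x}+s\log2)$, where $s\log 2\le\log(1/\tau_s^2)$. The audit and the repair together therefore have charge
$$O\Big(\log\frac1\delta+\sum_{x\notin F}w_x\log\frac1{w(U(x)\setminus F)}+\sum_{x\in F}w_x\log\frac1{w_x}\Big).\tag{2}$$

The map $\lambda'=2\lambda+\mathbf 1_F$ is nondecreasing, because $F$ is upward closed within each level. For $x\notin F$ it has $U_{\lambda'}(x)=U(x)\setminus F$. The first sum in (2) is thus at most $H_{2K_1}$, which is $O(H_K)$ by Lemma 1(i). By (1), the second sum has expectation at most $2\delta\log M$.

This proves the bound when $\delta\log M\le1$. Otherwise, run the search with $1/\log M$ in place of $\delta$. ∎

### 4.3 Results: Lower Bounds

Fix an $(\varepsilon,\delta)$-correct search with finite worst-case expected cost. Let $N_a$ be the number of times it evaluates $a$. All instances below have Bernoulli evaluations with means in $[1/4,3/4]$. For two such means at distance $3\varepsilon$, the relative entropy satisfies
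$$\mathrm{kl}(u,u')\le\frac{(u-u')^2}{u'(1-u')}\le48\varepsilon^2.$$

**Lemma 3.** *If all means equal $1/2$, then $\mathbb E N_a\ge\log(1/\delta)/(96\varepsilon^2)$ for every $a$. Hence $\mathrm{Cost}^*\ge C\log(1/\delta)/(96\varepsilon^2)$.*

*Proof.* This is the standard change of measure [6,15]. Let $E$ be the event that $a$ is listed with value at least $1/2+2\varepsilon$. By (F1), $\Pr[E]\le\delta$. If $\mu_a$ alone is raised to $1/2+3\varepsilon$, then (F1) and (F2) force $E$, so its probability becomes at least $1-\delta$.

By [15, Lemma 1], the sum over arms of the expected number of samples times the relative entropy between the two instances is at least the binary relative entropy of these two probabilities. Therefore
$$48\varepsilon^2\,\mathbb EN_a\ge\mathrm{kl}(\delta,1-\delta)\ge\log\frac1{2.4\delta}\ge\frac12\log\frac1\delta.\qquad∎$$

The entropy term comes from hiding many improvements at once. Put $K_0=\lfloor1/(6\varepsilon)\rfloor\ge2$.

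**Lemma 4.** *Let $\lambda$ be a $K_0$-level map, and let $q_x\ge0$ for $x\in X$. Suppose that*
$$Q(x):=\sum_{y:\,x\in U_\lambda(y)}q_y\le\frac14\qquad\text{whenever }q_x>0.$$
*Then*
$$\mathrm{Cost}^*(\varepsilon,\delta)\ge\frac{C}{48\varepsilon^2}\Big(\frac13\sum_xw_x\log_+\frac{q_x}{w_x}-2\Big).$$

*Proof.* For $a$ in cell $x$, put $q_a=q_x/|x|$, $p_a=c_a/C$ and $\lambda(a)=\lambda(x)$. Then $q_a/p_a=q_x/w_x$. Draw independent variables $\xi_a\sim\mathrm{Bernoulli}(q_a)$, and set
$$\mu_a=b_a+3\varepsilon\xi_a,\qquad b_a=\tfrac14+3\varepsilon\lambda(a).$$
Call $a$ *raised* if $\xi_a=1$. Probabilities now include this random choice.

*What success requires.* Let $R$ be the set of architectures $r$ listed with a value at least $b_r+2\varepsilon$. Let $D$ be the set of $a$ for which no $r\in R$ has $r\preceq a$ and $\lambda(r)=\lambda(a)$. Both sets are determined by the transcript of the search.

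Suppose the output is an $\varepsilon$-front. By (F1), every member of $R$ is raised. If $a$ is raised, its pair $(r,v)$ from (F2) has $v\ge b_a+2\varepsilon$, so $\mu_r>b_a$. Since $r\preceq a$, this forces $\lambda(r)=\lambda(a)$, and hence $r\in R$. Thus no member of $D$ is raised.

*The posterior.* The likelihood of the transcript factorizes over architectures. Given the transcript, the $\xi_a$ are therefore independent, with means $\pi_a$ say. The conditional probability of success is at most $\prod_{a\in D}(1-\pi_a)\le\exp(-\sum_{a\in D}\pi_a)$. It follows that
$$\Pr\Big[\sum_{a\in D}\pi_a>\frac12\Big]\le\frac{\delta}{1-e^{-1/2}}\le3\delta.$$
Let $G$ be the event that the search succeeds and $\sum_{a\in D}\pi_a\le1/2$. Then $\Pr[G]\ge1-4\delta$.

Let $\mathcal A'=\{a:q_a\ge p_a\}$. For $a\in\mathcal A'$, let $E_a$ be the event that $G$ holds and that no $a'\preceq a$ with $\lambda(a')=\lambda(a)$ is raised, including $a$ itself. The hypothesis on $Q$ gives $\Pr[E_a]\ge3/4-4\delta\ge1/3$. On $E_a$ we have $\xi_a=0$ and $a\in D$.

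Let $Z_a$ be the log-likelihood ratio of the evaluations of $a$, for $\xi_a=0$ against $\xi_a=1$. On $E_a$ we have $\pi_a\le1/2$, so Bayes' rule gives
$$Z_a=\log\frac{q_a(1-\pi_a)}{(1-q_a)\pi_a}\ge\log\frac{q_a}{p_a}+\log\frac{p_a}{2\pi_a}\ge\log\frac{q_a}{p_a}-\frac{2\pi_a}{p_a}.$$
Multiply by $p_a\mathbf 1_{E_a}$ and sum. Since $\sum_a\mathbf 1_{E_a}\pi_a\le1/2$, we obtain
$$\sum_{a\in\mathcal A'}p_a\,\mathbb E\big[\mathbf 1_{\xi_a=0}\max\{Z_a,0\}\big]\ge\frac13\sum_xw_x\log_+\frac{q_x}{w_x}-1.\tag{3}$$

*From information to cost.* Condition on $\xi_a=0$. Wald's identity bounds the mean of $Z_a$ by $48\varepsilon^2$ times the mean of $N_a$. The likelihood ratio $e^{-Z_a}$ has mean at most $1$, so $\Pr[Z_a<-u]\le e^{-u}$, and the negative part of $Z_a$ has mean at most $1$.

The left side of (3) is therefore at most $48\varepsilon^2\sum_ap_a\mathbb EN_a+1$. The expected cost under the random instance is $C\sum_ap_a\mathbb EN_a$, and the worst case is at least this average. ∎

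**Proof of the lower bound in Theorem 1(a).** Take $q_x=\frac18\min\{1,K_0w_x\}$. Cut the chain greedily into intervals of $q$-mass at most $1/4$. Every interval but the last has mass above $1/8$, and the total mass is at most $K_0/8$. There are thus at most $K_0$ intervals, and numbering them in order gives a map $\lambda$ satisfying the hypothesis of Lemma 4. Moreover,
$$\sum_xw_x\log_+\frac{q_x}{w_x}\ge J_{K_0}-\log8\ge J_K-O(1).$$
Adding a sufficiently large constant multiple of the bound in Lemma 3 absorbs the $O(1)$ terms and proves the claim. ∎

**Proof of the lower bound in Theorem 1(b).** If $M=1$, then $H_K=0$ and Lemma 3 suffices. Otherwise, let $\lambda$ attain $H_{K_0}$, and put $u_x=w(U_\lambda(x))$ and $\rho=\min\{\delta,1/\log M\}$. Define
$$B=\{x:w_x\ge M^{-2},\ u_x\le\rho^2\}.$$
Let $\tilde q_x=w_x/\sqrt{u_x}$ on $B$, and $\tilde q_x=0$ elsewhere. Define $\tilde Q$ from $\tilde q$ as in Lemma 4. Exchanging the order of summation gives
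$$\sum_xw_x\tilde Q(x)=\sum_{y\in B}\tilde q_yu_y=\sum_{y\in B}w_y\sqrt{u_y}\le\rho.$$
So $S=\{x\in B:\tilde Q(x)\le1/4\}$ satisfies $w(B\setminus S)\le4\rho$. The restriction $q=\tilde q\,\mathbf 1_S$ satisfies the hypothesis of Lemma 4.

We bound the contribution of the cells outside $S$ to $H_{K_0}=\sum_xw_x\log(1/u_x)$, using $u_x\ge w_x$.

- Cells with $w_x<M^{-2}$ contribute at most $(2\log M)/M\le1$.
- Cells with $u_x>\rho^2$ contribute at most $2\log(1/\rho)$.
- Cells in $B\setminus S$ contribute at most $4\rho\cdot2\log M\le8$.

Consequently,
$$\sum_xw_x\log_+\frac{q_x}{w_x}=\frac12\sum_{x\in S}w_x\log\frac1{u_x}\ge\frac12\Big(H_{K_0}-2\log\frac1\rho-9\Big).$$
Lemma 1(i) gives $H_K=O(H_{K_0})$. If $\delta\log M\le1$, then $\rho=\delta$, and Lemma 3 absorbs the subtracted terms as before. Otherwise $\log(1/\rho)=\log\log M$, which gives the stated additive loss. ∎

### 4.4 Discussion

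**FLOPs as the only metric.** For equal evaluation costs and distinct FLOPs values, $J_K=\log\min\{K,N\}$. Theorem 1(a) then recovers the order of [8], in expected cost and with a single sweep.

For unequal costs the answer can be smaller. Suppose each cell weighs at least twice as much as the one below it. The rank $j\ge0$ counted from the top then has mean at most $1$. Comparison with the distribution $2^{-j-1}$ bounds the Shannon entropy of $w$, and hence $J_K$, by $\log4$. Certifying the whole front then has the same order of cost, $C\varepsilon^{-2}\log(1/\delta)$, that Lemma 3 demands for ruling out a single hidden improvement.

**Several metrics.** If the cells are pairwise incomparable, then $H_K$ is the Shannon entropy of $w$, and a weighted union bound is optimal. Search spaces built from ordered design choices can be much easier.

**Proposition 1.** *Suppose $\mathcal A$ splits into groups whose shares of $C$ have Shannon entropy $H_0$. Suppose each group is indexed by a product of $d\ge1$ finite chains, with $h$ determined by the index and nondecreasing along each chain. Suppose also that, within a group, the total cost at an index is a product of one factor per coordinate. Then*
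$$H_K\le H_0+d\log(eKd).$$

*Proof.* Fix a $K$-level map and a group of share $\alpha$. Coordinatewise quantile functions map the uniform measure on $[0,1)^d$ monotonically onto the normalized costs of the group. Pull $\lambda$ back to the cube.

Let $\sigma(z)$ be the supremum of $t\ge0$ such that $z+t\mathbf 1$ lies in the cube and has the same level as $z$. By monotonicity, the box from $z$ to $z+t\mathbf 1$ has constant level for $t<\sigma(z)$. Hence the cell $x$ of $z$ satisfies $w(U_\lambda(x))\ge\alpha\,\sigma(z)^d$.

For $0<t<1$,
$$\Pr[\sigma<t]\le dt+\int_{[0,1-t)^d}\big(\lambda(z+t\mathbf 1)-\lambda(z)\big)\,dz\le dt+(K-1)dt=Kdt.$$
The second inequality holds because $[t,1)^d\setminus[0,1-t)^d$ has volume at most $dt$. Integrating this tail bound gives $\mathbb E\log(1/\sigma)\le\log(eKd)$. Averaging over the groups proves the claim. ∎

The dependence on $K$ is sharp. Take equal costs and $h(a)=a\in\{0,\dots,n-1\}^d$, with $n\ge K$. The map $\lambda(a)=\lfloor K\sum_ia_i/(dn)\rfloor$ has
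$$|U_\lambda(a)|\le\binom{\lfloor dn/K\rfloor+d}{d}\le(2en/K)^d,$$
so $H_K\ge d\log(K/(2e))$. For fixed $d$ and $\delta\log N\le1$, the optimal cost is therefore $\Theta(N\varepsilon^{-2}\log(1/(\varepsilon\delta)))$.

This holds even though the front can contain an antichain of at least $N^{1-1/d}/d$ architectures. For fixed $d\ge2$, fixed $\varepsilon$ and $\delta=1/\log N$, it improves the union bound from $N\log N$ to $N\log\log N$, and no further improvement is possible.

**HQNN search spaces.** For the 23,328 architectures of [1], the condition of Theorem 1(b) holds whenever $\delta\le1/11$, whatever metrics are used.

As an illustration, suppose the hardware vector depends on the width $n$, the depth $L$, and one of eight types $t$ (encoding, entangler and topology), and is nondecreasing in $L$. Suppose the total cost at $(n,L,t)$ has the state-vector form $n2^nf(L,t)$. The width has entropy at most $\log4$ by the doubling argument above. Grouping by $(n,t)$ in Proposition 1 gives $H_K\le\log(32eK)$ for any ranges of width and depth. With the four depths of [1], the bound by Shannon entropy gives $H_K\le\log128$ for any range of widths.

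**Scope.** The constants have not been optimized and are large. We do not claim that certification is cheaper than a short NSGA-II run. Lemma 3 shows that, without assumptions linking the accuracies of different architectures, no search that skips candidates can give this guarantee. Our optimality is in the worst case, and gap-dependent methods [7,11] may cost less on well-separated instances.

## 5 Conclusion

We have strengthened FLOPs-aware HQNN search from an empirical front to a certified one, with exact budgets on any number of hardware metrics. The search has optimal worst-case expected cost up to an absolute constant, and that cost is determined by an explicit entropy of the search space. For several metrics and $\delta>1/\log M$, an additive $O(C\varepsilon^{-2}\log\log M)$ gap remains. Closing this gap, and certifying fronts under verified similarity assumptions between circuits, are open problems.

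## References

1. A. Marchisio, M. Kashif, N. Innan, M. Shafique. Hybrid quantum-classical neural architecture search. arXiv:2605.18345, 2026.
2. M. Kashif, S. Khalid, A. Marchisio, N. Innan, M. Shafique. FAQNAS: FLOPs-aware hybrid quantum neural architecture search using genetic algorithm. arXiv:2511.10062, 2025.
3. K. Maleki, A. Marchisio, M. Shafique. QNAS: A neural architecture search framework for accurate and efficient quantum neural networks. arXiv:2604.07013, 2026.
4. M. Kashif, A. Marchisio, M. Shafique. Closing the loop: Resource-aware hybrid NAS guided by analytical and hardware-calibrated quantum cost modeling. arXiv:2603.00625, 2026.
5. E. Even-Dar, S. Mannor, Y. Mansour. Action elimination and stopping conditions for the multi-armed bandit and reinforcement learning problems. JMLR 7, 2006.
6. S. Mannor, J. N. Tsitsiklis. The sample complexity of exploration in the multi-armed bandit problem. JMLR 5, 2004.
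7. P. Auer, C.-K. Chiang, R. Ortner, M. Drugan. Pareto front identification from stochastic bandit feedback. AISTATS, 2016.
8. A. Cheu, R. Sundaram, J. Ullman. Skyline identification in multi-armed bandits. arXiv:1711.04213, 2017.
9. S. Barman, R. Krishnamurthy, S. Rahul. Optimal algorithms for range searching over multi-armed bandits. arXiv:2105.01390, 2021.
10. K. Kanarios, Q. Zhang, L. Ying. Cost aware best arm identification. arXiv:2402.16710, 2024.
11. B. Xue, Z. Hong, J. Li, Y. Wan, J. Cheng, S. Qiu. Cost-aware multi-objective bandits: Theory and application to budgeted LLM configuration evaluation. arXiv:2608.04333, 2026.
12. S. Assadi, C. Wang. Exploration with limited memory: Streaming algorithms for coin tossing, noisy comparisons, and multi-armed bandits. STOC, 2020.
13. T. Jin, K. Huang, J. Tang, X. Xiao. Optimal streaming algorithms for multi-armed bandits. ICML, 2021.
14. L. Chen, J. Li, M. Qiao. Towards instance optimal bounds for best arm identification. COLT, 2017.
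15. E. Kaufmann, O. Cappé, A. Garivier. On the complexity of best-arm identification in multi-armed bandit models. JMLR 17, 2016.
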